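\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Hd}{\dim_{\mathrm H}}
\newcommand{\Fd}{\dim_{\mathrm F}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{question}{Question}[section]
\numberwithin{equation}{section}

\title[The Brownian sheet and multiple points]{On Fourier analytic properties of the Brownian sheet and of Brownian multiple points}
\author{Claude}
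\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the graph and the level sets of the Brownian sheet $W\colon(0,\infty)^N\to\R^d$ almost surely have Fourier dimensions $\min\{N,2\}$ and $\min\{N-d/2,2\}$, and we compute their full Fourier spectra. In particular, Kahane's question whether level sets of random functions are Salem has a negative answer for the sheet when $N-d/2>2$. We also prove that the multiple points of Brownian motion form Salem sets.
\end{abstract}

\maketitle

\section{Introduction}

We study how fast the Fourier transform of a measure can decay when the measure lives on one of the classical random sets of Brownian type. The \emph{Fourier dimension} $\Fd K$ of a Borel set $K\subset\R^n$ is the supremum of those $s\le n$ for which some probability measure $\mu$ on $K$ satisfies
$$|\widehat\mu(\xi)|\le C|\xi|^{-s/2},\qquad \xi\in\R^n.$$
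It is at most the Hausdorff dimension $\Hd K$, and $K$ is a \emph{Salem set} when the two agree.

Kahane proved that Brownian images \cite{K1} and Brownian level sets \cite{K2} are Salem. In \cite{K3} he proposed to decide the same question for other natural random sets, above all for graphs and level sets of random functions. The problem was restated by Shieh and Xiao \cite[Question 2.15]{SX}.

For functions of one variable, the answers for graphs and for level sets are opposite. Fraser, Orponen and Sahlsten \cite{FOS} showed that no graph over $[0,1]$ has Fourier dimension above one, so fractional Brownian graphs are not Salem. Their Fourier dimension is exactly one. This is due to Fraser and Sahlsten \cite{FS} for Hurst index $H=1/2$, to Lai and Lee \cite{LL} for $H>1/2$, and to Lee and Tindel \cite{LT} for $H<1/2$. The zero set of fractional Brownian motion, on the other hand, is Salem, see Fouch\'e and Mukeru \cite{FM} and Mukeru \cite{Mu}.

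These results suggest that a random function of $N$ variables should have Salem level sets and a graph of Fourier dimension $N$. The basic test case is the \emph{Brownian sheet} $W\colon(0,\infty)^N\to\R^d$. Its coordinates are independent continuous centred Gaussian fields with covariance $\prod_i\min\{s_i,t_i\}$. We write
$$G_W:=\{(t,W(t)):t\in(0,\infty)^N\},\qquad Z_a:=\{t\in(0,\infty)^N:W(t)=a\}.$$
If $d<2N$, the level sets have Hausdorff dimension $N-d/2$, see \cite{Ad,Eh}. Khoshnevisan, Wu and Xiao \cite{KWX} proved that images under $W$ are Salem. Our first main result shows that both expectations nevertheless fail for the sheet. However many parameters there are, the Fourier dimension stops at two.

\begin{theorem}\label{main}
Let $N,d\ge1$. Almost surely,
$$\Fd G_W=\min\{N,2\}.$$
If $d<2N$, then almost surely, for all $a\in\R^d$ simultaneously,
$$\Fd Z_a=\min\{N-d/2,\,2\}.$$
\end{theorem}

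\begin{corollary}
Let $d<2N$. If $d\ge2N-4$, then almost surely every level set of $W$ is Salem. If $d<2N-4$, then almost surely none is.
\end{corollary}

For example, the level sets of the real-valued sheet are Salem for $N=2$, but for $N=3$ they have Hausdorff dimension $5/2$ and Fourier dimension $2$. This is not caused by unequal scaling in different directions, since $\E|W(t)-W(s)|^2$ is locally comparable to $|t-s|$.

We prove more. Fraser's \emph{Fourier spectrum} $\Fd^\theta$, $\theta\in[0,1]$, interpolates between Fourier and Hausdorff dimension \cite{Fr}. Its definition is recalled in Section \ref{notation}. Theorem \ref{main} is the case $\theta=0$ of the following result.

\begin{theorem}\label{spectrum}
Almost surely, for all $\theta\in[0,1]$,
$$\Fd^\theta G_W=\min\{2N,\ N+d\theta/2,\ 2+(N+d-1)\theta\}.$$
If $d<2N$, then almost surely, for all $\theta\in[0,1]$ and $a\in\R^d$,
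$$\Fd^\theta Z_a=\min\{N-d/2,\ 2+(N-1)\theta\}.$$
\end{theorem}

The closest earlier work known to us is by Fraser and de Orellana \cite{FdO}. They computed the Fourier spectrum of the natural measure on the graph of additive Brownian motion $B_1(t_1)+\dots+B_N(t_N)$. Slow decay along the coordinate axes is already visible for that measure, whose Fourier transform is a product. To determine the dimension of a \emph{set}, however, one has to rule out all other measures, including those chosen after seeing the sample path. The slicing argument of \cite{FOS} cannot give a bound below $N$ for graphs. We use a different obstruction: multiplication by the sheet destroys fast Fourier decay. Below, $\la\xi\ra=(1+|\xi|^2)^{1/2}$.

\begin{theorem}\label{rigid}
Let $w$ be a real-valued Brownian sheet with $N$ parameters. Almost surely the following holds for all $2\le q\le\infty$ and $\gamma>1-1/q$. If $\nu$ is a finite signed measure with compact support in $(0,\infty)^N$, and both $\la\xi\ra^\gamma\widehat\nu$ and $\la\xi\ra^\gamma\widehat{w\nu}$ belong to $L^q(\R^N)$, then $\nu=0$.
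\end{theorem}

The proof detects the quadratic variation of $w$ in its first variable from Fourier coefficients, in the spirit of Wiener and L\'evy. It works for all $\nu$ at once because the Fourier coefficients of $w$ are summable up to logarithms.

The lower bounds come from a square function inequality, obtained by applying It\^o's formula once in each parameter. It\^o calculus was first used for Fourier decay on graphs in \cite{FS}, and martingale representations in several parameters go back to Wong and Zakai \cite{WZ}. The same method settles Kahane's question for another classical family of random sets.

Let $D_k$ be the set of points which a Brownian motion in $\R^d$ visits at least $k$ times during $[0,1]$, where $k,d\ge2$. Almost surely, $\Hd D_k=2$ if $d=2$, $\Hd D_2=1$ if $d=3$, and $D_k$ is empty in all other cases, see \cite[Chapter 9]{MP}.

\begin{theorem}\label{multiple}
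Almost surely, $\Fd D_k=2$ for $d=2$ and every $k\ge 2$, and $\Fd D_2=1$ for $d=3$. Thus all these sets are Salem.
\end{theorem}

Section \ref{ext} contains some extensions, and the case of fractional sheets, which we leave open.

\section{Notation}\label{notation}

We write $e(x)=e^{2\pi ix}$ and $\widehat\mu(\xi)=\int e(-\xi\cdot x)\,d\mu(x)$. The family of Borel probability measures giving full mass to $K$ is $\cP(K)$. The relation $A\lesssim B$ means $A\le CB$. In statements which hold almost surely, $C$ may be random. For a random variable $X$ we put $\|X\|_p=(\E|X|^p)^{1/p}$, and constants in moment bounds may depend on $p$.

For $\theta\in[0,1]$ we always set $q=2/\theta\in[2,\infty]$. For $K\subset\R^n$,
$$\Fd^\theta K:=\sup\{0\le s\le n:\ \la\xi\ra^{s/2-n/q}\,\widehat\mu\in L^q(\R^n)\text{ for some }\mu\in\cP(K)\},$$
with $\sup\emptyset=0$. Then $\Fd K=\Fd^0K\le\Fd^\theta K\le\Hd K$, see \cite{Fr}.

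If $\phi\in C_c^\infty(\R^n)$, then $\widehat{\phi\mu}=\widehat\phi*\widehat\mu$, and therefore
\begin{equation}\label{local}
\la\xi\ra^\gamma|\widehat{\phi\mu}(\xi)|\lesssim\int\la\eta\ra^\gamma|\widehat\mu(\eta)|\,\la\xi-\eta\ra^{-n-1}\,d\eta .
\end{equation}
Suppose that $\la\xi\ra^\gamma\widehat\mu\in L^q(\R^n)$. By H\"older's inequality, the left side of \eqref{local} is then bounded, lies in $L^q$ on every linear subspace, and lies in $\ell^q(\Z^n)$. In particular, it is enough to consider compactly supported measures on $G_W$ and $Z_a$.

Points of $\R^N$ are ordered coordinatewise, $s\vee t$ is the coordinatewise maximum, and $V(t)=t_1\cdots t_N$. We realise $W(t)$ as the mass of $[0,t]$ under an $\R^d$-valued white noise $W(dz)$. The sheet is locally H\"older of every order $H<1/2$, and $c^{-N/2}W(c\,\cdot)$ is again a Brownian sheet. The centred Gaussian density on $\R^d$ with covariance $\tau I$ is $p_\tau$, and $P_\tau\phi=p_\tau*\phi$.

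For $d<2N$ we use the \emph{local time} of the sheet, see \cite{Eh,AWX}. This is a family of random measures $L(a,\cdot)$, $a\in\R^d$, with the following properties for every cube $Q=[c,C]^N$ with $0<c<C$.
\begin{itemize}
\item[(L1)] Almost surely, $\int f(t,W(t))\,dt=\iint f(t,a)L(a,dt)\,da$ for all Borel $f\ge0$, and $L(a,\cdot)$ is supported on $Z_a$ for every $a$.
\item[(L2)] There is $\delta>0$ such that $(a,t)\mapsto L(a,Q\cap[0,t])$ is almost surely $\delta$-H\"older on $\R^d\times Q$.
\item[(L3)] $\sup_a\|L(a,Q)\|_p<\infty$ for all $p<\infty$, and $\E L(0,Q)>0$.
\end{itemize}

\section{Proofs}

\subsection{Proof of Theorem \ref{rigid}}

After a dilation by an integer factor, we may assume that $\spt\nu\subset(0,1)^N$. We view this cube as a subset of the torus. Let $\chi(t)=\prod_i\chi_0(t_i)$, where $\chi_0\in C_c^\infty(0,1)$ and $\chi=1$ on $\spt\nu$, and fix a rational $0<\epsilon<\gamma-(1-1/q)$. Countably many choices of the dilation, of $\chi_0$ and of $\epsilon$ cover all cases, so we may treat them as deterministic.

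For a complex measure $f$ on the torus and $J\in\{1,2,4,\dots\}$, put
$$\|f\|_*:=\sum_{m\in\Z^N}|\widehat f(m)|\,\la m\ra^\epsilon\,\Pi(m),\qquad \Pi(m):=\prod_{i=2}^N\la m_i\ra^{-1},$$
$$S_J(f):=\sum_{J\le j<2J}|\widehat{\chi wf}(j,0,\dots,0)|.$$
Write $z=(z_1,z')$. For a trigonometric polynomial $f$, define
$$U_f(z):=\int_{t'\in[0,1]^{N-1},\ t'\ge z'}(\chi f)(z_1,t')\,dt',\qquad z\in[0,1]^N,$$
which means $U_f=\chi f$ if $N=1$. We need two lemmas.

\begin{lemma}\label{upperS}
There are random numbers $\Xi_J$ with $\liminf_J\Xi_J<\infty$ almost surely, such that $S_J(f)\le\Xi_J\|f\|_*$ for all $J$ and all $f$ with $\|f\|_*<\infty$.
\end{lemma}

\begin{lemma}\label{lowerS}
There is an absolute constant $c>0$ such that, for each trigonometric polynomial $f$, almost surely $\liminf_JS_J(f)\ge c\|U_f\|_{L^2}$.
\end{lemma}

We first deduce the theorem. Work on the event where Lemma \ref{upperS} holds and Lemma \ref{lowerS} holds for all $f$ with coefficients in $\mathbb Q+i\mathbb Q$. Let $q'$ be the exponent dual to $q$. Since $(\gamma-\epsilon)q'>1$, the sequence $\la m\ra^{\epsilon-\gamma}\Pi(m)$ lies in $\ell^{q'}(\Z^N)$. By \eqref{local} and H\"older's inequality, both $\|\nu\|_*$ and $\|w\nu\|_*$ are finite. The second fact gives $S_J(\nu)\to0$.

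Choose trigonometric polynomials $f_l$ with rational coefficients such that $\|\nu-f_l\|_*\to0$. As $S_J$ is subadditive,
$$c\|U_{f_l}\|_{L^2}\le\liminf_J\big(S_J(\nu)+\Xi_J\|\nu-f_l\|_*\big)=\|\nu-f_l\|_*\liminf_J\Xi_J .$$
Hence $U_{f_l}\to0$ in $L^2$. But
$$(-1)^{N-1}\partial_2\cdots\partial_NU_{f_l}=\chi f_l\longrightarrow\chi\nu=\nu$$
as distributions on $(0,1)^N$. Therefore $\nu=0$.

\begin{proof}[Proof of Lemma \ref{upperS}]
The Fourier coefficients of $\chi w$ are the Gaussian variables
$$g_k=\int_{[0,1]^N}\prod_{i=1}^N\Big(\int_{z_i}^1\chi_0(t)e(-k_it)\,dt\Big)\,w(dz).$$
One integration by parts in each factor gives
\begin{equation}\label{gk}
\|g_k\|_p\lesssim\prod_{i=1}^N\la k_i\ra^{-1}.
\end{equation}
Define
$$\Xi_J:=\sup_{m\in\Z^N}\ \la m\ra^{-\epsilon}\,\Pi(m)^{-1}\sum_{J\le j<2J}|g_{(j,0,\dots,0)-m}|.$$
We have $\sum_{J\le j<2J}\la j-m_1\ra^{-1}\lesssim\log(2+|m_1|)$ uniformly in $J$. Indeed, the sum is bounded if $|m_1|\le J/2$, and it is always $\lesssim\log(2+J)$. Replacing the supremum by a sum of $p$th powers, with $p\epsilon>N$, we obtain
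$$\E\,\Xi_J^p\lesssim\sum_m\la m\ra^{-p\epsilon}\log^p(2+|m|)\lesssim1 .$$
Fatou's lemma shows that $\liminf_J\Xi_J<\infty$ almost surely.

If $\Xi_J$ and $\|f\|_*$ are finite, the series $\sum_m\widehat f(m)g_{k-m}$ converges absolutely for each $k=(j,0,\dots,0)$ with $J\le j<2J$. Its sum is $\widehat{\chi wf}(k)$, because the Fej\'er means of $\chi w$ converge uniformly. Summing over $j$ gives the claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lowerS}]
Write $U=U_f$. This function is smooth and vanishes near $z_1=1$. Two integrations by parts give
$$\widehat{\chi wf}(j,0,\dots,0)=\int\Big(\int_{z_1}^1U(s,z')e(-js)\,ds\Big)w(dz)=\frac{X_j}{2\pi ij}+R_j,$$
where $X_j:=\int U(z)e(-jz_1)\,w(dz)$ and $\|R_j\|_2\lesssim j^{-2}$. So $\sum_j|R_j|<\infty$ almost surely, and it suffices to study
$$Y_J:=\sum_{J\le j<2J}\frac{|X_j|}{2\pi j}.$$
Each $X_j$ is a centred Gaussian with $\|X_j\|_2=\|U\|_{L^2}$. The first and second moments of a Gaussian are comparable, so $\E Y_J\ge c\|U\|_{L^2}$.

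If the white noise is shifted by $h\in L^2([0,1]^N)$, then, by the Cauchy--Schwarz and Bessel inequalities, $Y_J$ changes by at most
$$J^{-1/2}\Big(\sum_j\Big|\int U(z)h(z)e(-jz_1)\,dz\Big|^2\Big)^{1/2}\le J^{-1/2}\|U\|_{L^\infty}\|h\|_{L^2}.$$
The Gaussian Poincar\'e inequality yields $\operatorname{Var}Y_J\lesssim J^{-1}$. This is summable over dyadic $J$, so $Y_J-\E Y_J\to0$ almost surely.
\end{proof}

\subsection{Proof of Theorem \ref{spectrum}: the upper bounds}\label{upper}

Let $K$ be $G_W$ or $Z_a$, and let $n=N+d$ or $n=N$ accordingly. Suppose that $\mu\in\cP(K)$ has compact support in $K$ and that
\begin{equation}\label{hyp}
\la\cdot\ra^{\gamma}\,\widehat\mu\in L^q(\R^n),\qquad \gamma=s/2-n/q.
\end{equation}
We bound $s$ in three ways.

(1) \emph{We have $s\le2+(n-1)\theta$.} Otherwise $\gamma>1-1/q$. Let $w$ be the first coordinate of $W$. If $K=Z_a$, then $w\mu=a_1\mu$, and Theorem \ref{rigid} gives $\mu=0$, which is absurd. If $K=G_W$, let $\nu$ be the projection of $\mu$ under $(t,x)\mapsto t$. Then
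$$\widehat\nu(\xi)=\widehat\mu(\xi,0),\qquad\widehat{w\nu}(\xi)=\widehat{x_1\mu}(\xi,0).$$
By \eqref{local}, Theorem \ref{rigid} applies to $\nu$, and we reach the same contradiction.

(2) \emph{We have $\Hd G_W\le2N$ and $\Hd Z_a\le N-d/2$.} The first bound follows from H\"older continuity. For the second, fix $H<1/2$ and a cube $Q$ as in (L2). The grid cubes of side $r$ in $Q$ which meet $Z_a$ lie in a set $\{t\in Q:|W(t)-a|\lesssim r^H\}$. By (L1) and (L2), this set has measure $\lesssim r^{dH}$ for all $a$. So there are $\lesssim r^{dH-N}$ such cubes.

(3) \emph{If $K=G_W$, then $s\le N+d\theta/2$.} Fix $H<1/2$ and a large $\lambda$. Take a Schwartz function $\phi\ge0$ which is at least one on a large ball and has compactly supported Fourier transform. The projection of $\spt\mu$ meets $\lesssim\lambda^N$ cubes of side $1/\lambda$, and $W$ varies by $\lesssim\lambda^{-H}$ on each. The Cauchy--Schwarz inequality and Parseval's formula give
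$$\lambda^{-N}\lesssim\iint\phi\big(\lambda(t-t'),\lambda^H(x-x')\big)\,d\mu(t,x)\,d\mu(t',x')\lesssim\lambda^{-N-dH}\int_\Omega|\widehat\mu|^2,$$
where $\Omega=\{(\xi,y):|\xi|\lesssim\lambda,\ |y|\lesssim\lambda^H\}$. Thus $\int_\Omega|\widehat\mu|^2\gtrsim\lambda^{dH}$.

By \eqref{hyp} and H\"older's inequality, the part of $\Omega$ where $R\le\la(\xi,y)\ra<2R$ contributes at most a constant times
$$R^{n\theta-s}\big(R^N\min\{R,\lambda^H\}^d\big)^{1-\theta}.$$
On $[1,\lambda]$ this is largest at one of $R=1$, $\lambda^H$, $\lambda$. The corresponding values are
$$1,\qquad\lambda^{dH+H(N-s)},\qquad\lambda^{dH+N+d\theta(1-H)-s}.$$
If $s>N+d\theta(1-H)$, all three are smaller than $\lambda^{dH}$ by a power of $\lambda$. Only $\lesssim\log\lambda$ dyadic values of $R$ occur, so this is impossible. Now let $H\nearrow1/2$.

\subsection{Proof of Theorem \ref{spectrum}: the lower bounds}

Fix a non-negative $\psi\in C_c^\infty((0,T)^N)$, $\psi\not\equiv0$. Let $\mu$ be the image of $\psi(t)\,dt$ under $t\mapsto(t,W(t))$. If $d<2N$, let $\ell_a:=\psi L(a,\cdot)$. Define
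$$M_1(\xi,y):=\prod_{i=1}^N\frac{\la y\ra}{\la y\ra^2+|\xi_i|},\qquad M_2(\xi):=\sum_{\rho}\rho^{-N/2-d/4}\prod_{i=1}^N\frac1{\rho^{-1}+|\xi_i|},$$
where $\rho$ runs over $1,\frac12,\frac14,\dots$ The series converges because $d<2N$.

\begin{proposition}\label{decay}
Almost surely, for every $\epsilon>0$,
$$|\widehat\mu(\xi,y)|\lesssim\la(\xi,y)\ra^\epsilon M_1(\xi,y),\qquad\sup_{a\in\R^d}|\widehat{\ell_a}(\xi)|\lesssim\la\xi\ra^\epsilon M_2(\xi).$$
\end{proposition}

Let us derive the lower bounds from this. We estimate the $L^q$ norms of $M_1$ and $M_2$ on the shell $\Sigma_\lambda=\{\lambda\le\la\cdot\ra<2\lambda\}$, for large $\lambda$. We use that $(A+|\cdot|)^{-1}$ has $L^q(\R)$ norm $\lesssim A^{-1+1/q}$.

Consider the part of $\Sigma_\lambda$ where $r\le\la y\ra<2r$. If $r\le\sqrt\lambda$, then some $|\xi_i|$ is comparable to $\lambda$, and the norm of $M_1$ on this part is
$$\lesssim r^{d/q}\cdot r\lambda^{-1+1/q}\cdot r^{(N-1)(-1+2/q)}.$$
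If $r\ge\sqrt\lambda$, the norm is $\lesssim r^{-N}(r^d\lambda^N)^{1/q}$. Both bounds are powers of $r$, so it suffices to evaluate them at $r=1,\sqrt\lambda,\lambda$. Hence
$$\|M_1\|_{L^q(\Sigma_\lambda)}\lesssim\big(\lambda^{-1+1/q}+\lambda^{-N/2+(N+d/2)/q}+\lambda^{-N+(N+d)/q}\big)\log\lambda .$$
After multiplication by $\lambda^{\epsilon+s/2-(N+d)/q}$, this is summable over dyadic $\lambda$ for small $\epsilon$, provided that $s$ is smaller than each of $2+(N+d-1)\theta$, $N+d\theta/2$ and $2N$. This proves the lower bound for $G_W$.

The $\rho$th term of $M_2$ has norm
$$\lesssim\rho^{-N/2-d/4}\lambda^{-1+1/q}\rho^{(N-1)(1-1/q)}\ \text{ if }\rho\ge1/\lambda,\qquad\lesssim\rho^{N/2-d/4}\lambda^{N/q}\ \text{ if }\rho\le1/\lambda.$$
Consequently
$$\|M_2\|_{L^q(\Sigma_\lambda)}\lesssim\big(\lambda^{-1+1/q}+\lambda^{-(N-d/2)/2+N/q}\big)\log\lambda .$$
This gives the lower bound for $Z_a$ whenever $\ell_a\ne0$.

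It remains to find a suitable $\psi$ for every $a$. By (L2) and (L3), there is $r>0$ such that, with positive probability, $L(a,[1,2]^N)>0$ for all $|a|\le r$. The sheets $2^{-jN/2}W(2^j\,\cdot)$, $j\ge0$, form a stationary Gaussian sequence whose covariances tend to zero, so the sequence is ergodic. Almost surely, therefore, there are infinitely many $j$ such that
$$L(a,[2^j,2^{j+1}]^N)>0\qquad\text{for all }|a|\le r2^{jN/2}.$$
Applying Proposition \ref{decay} to one function $\psi$ for each of these cubes completes the proof of Theorem \ref{spectrum}.

Proposition \ref{decay} rests on the next two lemmas. In the first, the $m$th derivative $\nabla^m$ is viewed as a vector in $\C^{d^m}$.

\begin{lemma}\label{square}
Let $\kappa\in C_c^\infty((0,T)^N)$, and let $\phi\colon\R^d\to\C$ be smooth and bounded, with bounded derivatives of all orders. Put
$$\Theta_0:=\max_{0\le m<N}\ \sup_{b\ge0}\Big|\int_{t\ge b}\kappa(t)\,\nabla^mP_{V(t)}\phi(0)\,dt\Big|,$$
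$$\Theta(v,x):=\sup_{b\ge v}\Big|\int_{t\ge b}\kappa(t)\,\nabla^NP_{V(t)-V(v)}\phi(x)\,dt\Big|.$$
Then for $2\le p<\infty$, with a constant depending only on $p,T,N,d$,
$$\Big\|\int\kappa(t)\phi(W(t))\,dt\Big\|_p\lesssim\Theta_0+\Big\|\Big(\int_{[0,T]^N}\Theta(v,W(v))^2\,dv\Big)^{1/2}\Big\|_p .$$
\end{lemma}

\begin{proof}
Fix $u\in(0,T]^N$ and a direction $i$. Let $u[r]$ be $u$ with its $i$th coordinate replaced by $r$. The process $r\mapsto W(u[r])$ is a constant multiple of a Brownian motion. So It\^o's formula gives, for any $F$ with the same properties as $\phi$,
\begin{equation}\label{ito}
F(W(u))=P_{V(u)}F(0)+\int_{[0,u]}\nabla P_{V(u)-V(u[z_i])}F\big(W(u[z_i])\big)\cdot W(dz).
\end{equation}
This is an It\^o integral with time variable $z_i$, against the cylindrical Wiener process $r\mapsto W(\,\cdot\cap\{z_i\le r\})$.

Let $0\le m\le N$ and $z^1,\dots,z^m\in[0,T]^N$. Write
$$v_i:=z^i_i,\qquad b:=0\vee z^1\vee\dots\vee z^m,\qquad u:=(v_1,\dots,v_m,t_{m+1},\dots,t_N).$$
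If $z^j_i\le v_i$ for all $i<j\le m$, define
$$F_m(z^1,\dots,z^m):=\int_{t\ge b}\kappa(t)\,\nabla^mP_{V(t)-V(u)}\phi(W(u))\,dt.$$
Otherwise let $F_m(z^1,\dots,z^m):=0$. We regard $F_m$ as a random element of the Hilbert space $\cH_m=L^2([0,T]^{Nm};\C^{d^m})$. Note that $F_0$ is the variable we wish to estimate.

For $m<N$, apply \eqref{ito} in direction $m+1$ to $F=\nabla^mP_{V(t)-V(u)}\phi$. For $t\ge b$, the condition $z\in[0,u]$ says precisely that $z\le t$ and that $z_i\le v_i$ for $i\le m$. The stochastic Fubini theorem therefore gives
$$F_m=\E F_m+\int F_{m+1}(\,\cdot\,,z)\cdot W(dz),$$
and the integrand is adapted in direction $m+1$. By the Burkholder--Davis--Gundy inequality in Hilbert space \cite[Chapter 4]{DZ},
$$\big\|\,\|F_m\|_{\cH_m}\big\|_p\lesssim\|\E F_m\|_{\cH_m}+\big\|\,\|F_{m+1}\|_{\cH_{m+1}}\big\|_p .$$
The semigroup property shows that $|\E F_m|\le\Theta_0$ pointwise. For $m=N$ we have $u=v\le b$, so $|F_N|\le\Theta(v,W(v))$. Iterating from $m=0$ to $m=N-1$ finishes the proof.
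\end{proof}

\begin{lemma}\label{parts}
Let $A$ be smooth and compactly supported on the closed orthant $\{t\ge b\}$. Suppose that for some $M,\rho>0$ and all $I\subset\{1,\dots,N\}$, the derivative $\partial_I=\prod_{i\in I}\partial_i$ satisfies
$$|\partial_IA(t)|\le M\rho^{-|I|}\prod_{i=1}^N\big(1+(t_i-b_i)/\rho\big)^{-2}.$$
Then $\big|\int_{t\ge b}A(t)e(-\xi\cdot t)\,dt\big|\lesssim M\prod_i(\rho^{-1}+|\xi_i|)^{-1}$.
\end{lemma}

\begin{proof}
Let $I=\{i:|\xi_i|>1/\rho\}$. Integrate by parts in each $t_i$ with $i\in I$, using the primitive $\int_{b_i}^{t_i}e(-\xi_ir)\,dr$. It vanishes at $b_i$ and has modulus at most $1/|\xi_i|$. The resulting integral is $\lesssim M\rho^{N-|I|}\prod_{i\in I}|\xi_i|^{-1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{decay}]
We use Lemma \ref{square} with $\kappa(t)=\psi(t)e(-\xi\cdot t)$. Let $t\in\spt\psi$ and $0\le v\le t$. The polynomial $\tau(t):=V(t)-V(v)$ has bounded derivatives, and it is at least $(t_i-v_i)\prod_{l\ne i}t_l$ for each $i$. Hence
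\begin{equation}\label{tau}
\tau(t)\gtrsim\sum_i(t_i-v_i).
\end{equation}

\emph{The graph.} Take $\phi(x)=e(-y\cdot x)$, so that $P_\tau\phi=e^{-2\pi^2\tau|y|^2}\phi$. By \eqref{tau}, the amplitude in $\Theta$ satisfies the hypothesis of Lemma \ref{parts} with $\rho=\la y\ra^{-2}$ and $M\lesssim\la y\ra^N$. Thus $\Theta\lesssim M_1(\xi,y)$.

Since $V\gtrsim1$ on $\spt\psi$, the amplitudes in $\Theta_0$ satisfy the hypothesis with $\rho=1$ and $M\lesssim\la y\ra^{-N}$. So $\Theta_0\lesssim M_1(\xi,y)$ as well. We conclude that
\begin{equation}\label{mom1}
\|\widehat\mu(\xi,y)\|_p\lesssim M_1(\xi,y).
\end{equation}

\emph{The level sets.} Take $\phi=p_h(\cdot-a)$ with $0<h\le1$. All constants below are independent of $a$ and $h$. Lemma \ref{parts} with $\rho=1$ gives $\Theta_0\lesssim\prod_i\la\xi_i\ra^{-1}\lesssim M_2(\xi)$.

To estimate $\Theta$, recall the heat kernel bounds
$$|\partial_\tau^j\nabla^Np_\tau(x)|\lesssim_j(\tau+|x|^2)^{-(N+d)/2-j}.$$
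Split the amplitude $\psi(t)\nabla^Np_{\tau(t)+h}(x-a)$ by a smooth dyadic partition of unity in the quantity $\sigma=\tau(t)+h+|x-a|^2$. There is one piece supported in $\rho/2\le\sigma\le2\rho$ for each dyadic $\rho<1$, and one piece, labelled $\rho=1$, supported in $\sigma\ge1/2$. By \eqref{tau}, the $\rho$th piece satisfies the hypothesis of Lemma \ref{parts} with $M\lesssim\rho^{-(N+d)/2}$.

For $\rho<1$, the $\rho$th piece vanishes unless $|x-a|^2\le2\rho$ and $\operatorname{dist}(v,\spt\psi)\lesssim\rho$. Let $E_\rho$ be the set of $v\in[0,T]^N$ for which these two conditions hold with $x=W(v)$, and let $E_1=[0,T]^N$. We have shown that
$$\Theta(v,W(v))\lesssim\sum_\rho\rho^{-(N+d)/2}\,\mathbf 1_{E_\rho}(v)\prod_{i=1}^N(\rho^{-1}+|\xi_i|)^{-1}.$$
For small $\rho$, the set $E_\rho$ lies in a fixed compact cube in $(0,\infty)^N$. By (L1) and (L3), its Lebesgue measure then satisfies $\|\,|E_\rho|\,\|_p\lesssim\rho^{d/2}$. For the remaining $\rho$ this bound is trivial. Lemma \ref{square} and Minkowski's inequality now give
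$$\Big\|\int\psi(t)e(-\xi\cdot t)\,p_h(W(t)-a)\,dt\Big\|_p\lesssim M_2(\xi).$$

By (L1), the integral on the left equals $\int p_h(a'-a)\widehat{\ell_{a'}}(\xi)\,da'$. Integrating by parts once in each $t_i$, we get from (L2) that almost surely
\begin{equation}\label{hold}
|\widehat{\ell_a}(\xi)-\widehat{\ell_{a'}}(\xi)|\lesssim\la\xi\ra^N|a-a'|^\delta .
\end{equation}
Letting $h\to0$ and using Fatou's lemma, we obtain
\begin{equation}\label{mom2}
\sup_a\|\widehat{\ell_a}(\xi)\|_p\lesssim M_2(\xi).
\end{equation}

\emph{Almost sure bounds.} Fix $\epsilon>0$ and a large $K$. For each $j$, take a $2^{-Kj}$-net of $\{|a|\le2^j,\ |\xi|\le2^j\}$ with at most $2^{Cj}$ points. Apply \eqref{mom2} with $p\epsilon>C$ and the Borel--Cantelli lemma. Almost surely, for all large $j$, we have $|\widehat{\ell_a}(\xi)|\le2^{\epsilon j}M_2(\xi)$ at every point of the net.

The function $M_2$ is $\gtrsim\la\xi\ra^{-N}$ and changes by a bounded factor on unit balls. Also, $\ell_a=0$ for large $|a|$, and $\widehat{\ell_a}$ is Lipschitz in $\xi$ uniformly in $a$. Together with \eqref{hold}, these facts extend the bound from the net to all $a$ and all $2^{j-1}\le|\xi|\le2^j$, if $K$ is large enough. The same argument, without the parameter $a$, applies to \eqref{mom1}.
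\end{proof}

\subsection{Proof of Theorem \ref{multiple}}

Put $D=2$ if $d=2$, and $D=1$ if $d=3$ and $k=2$. We must show that $\Fd D_k\ge D$. Let $B_1,\dots,B_k$ be independent Brownian motions started at the origin, and set
$$K:=B_1([1,2])\cap\dots\cap B_k([1,2]).$$
Fix a non-negative $\psi\in C_c^\infty(1,2)$ with integral one. For $0<h\le1$, define
$$f_l(x):=\int\psi(t)\,p_h(B_l(t)-x)\,dt,\qquad\alpha_h:=f_1\cdots f_k .$$

\begin{lemma}\label{inter}
For all $p<\infty$ and $\epsilon>0$, we have $\|\widehat{\alpha_h}(\xi)\|_p\lesssim\la\xi\ra^{-D/2+\epsilon}$ uniformly in $h$.
\end{lemma}

Assume this for the moment. The mass $\widehat{\alpha_h}(0)$ has expectation $\int(\E f_1)^k\,dx\gtrsim1$ and bounded second moment. By the Paley--Zygmund inequality, it is at least $c$ with probability at least $2c$, where $c>0$ does not depend on $h$. Given $p$ and $\epsilon$, Markov's inequality provides $C$ such that the event
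$$c\le\widehat{\alpha_h}(0)\le C,\qquad\int|\widehat{\alpha_h}(\xi)|^p\la\xi\ra^{p(D/2-\epsilon)-d-1}\,d\xi\le C$$
has probability at least $c$ for every $h$. With probability at least $c$, it then occurs for infinitely many $h\in\{1,\frac12,\frac13,\dots\}$.

Outside any neighbourhood of $K$, at each point one of the factors $f_l$ is exponentially small in $1/h$, with Gaussian decay at infinity. So the mass of $\alpha_h$ there tends to zero. Along a subsequence, $\alpha_h$ therefore converges weakly to a non-zero measure on $K$ which obeys the same integral bound. By \eqref{local}, this gives $\Fd K\ge D-2\epsilon-2(d+1)/p$. Since $c$ does not depend on $p$ or $\epsilon$, we have $\Fd K\ge D$ with probability at least $c$. This event is Borel, because the paths for which $K$ carries a probability measure with a prescribed continuous bound on its Fourier transform form a closed set.

Now let $B$ be a single Brownian motion. Its $k$ pieces on the intervals $[2l-1,2l]$, $1\le l\le k$, have a joint law equivalent to that of $(B_l|_{[1,2]})_{l\le k}$. Indeed, the increments within the intervals have the same law in both cases, and, given these increments, the $k$ initial points have a positive density. So with positive probability the $k$-multiple points of $B|_{[0,2k]}$ have Fourier dimension at least $D$. By scaling, the same probability applies to every time interval. Since $[0,1]$ contains infinitely many disjoint intervals, and these give independent events, the theorem follows.

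\begin{proof}[Proof of Lemma \ref{inter}]
It\^o's formula gives
$$f_l(x)=m(x)+\int_0^2\Lambda_v(B_l(v)-x)\cdot dB_l(v),$$
where
$$m=\int\psi(t)\,p_{t+h}\,dt,\qquad\Lambda_v=\int_0^\infty\psi(v+u)\,\nabla p_{u+h}\,du .$$
The function $m$ is Schwartz uniformly in $h$. For $v\in[0,2]$,
\begin{equation}\label{Lam}
|\widehat{\Lambda_v}(\eta)|+|\partial_v\widehat{\Lambda_v}(\eta)|\lesssim|\eta|\int_0^2e^{-2\pi^2u|\eta|^2}\,du\lesssim\la\eta\ra^{-1}.
\end{equation}
For $1\le j\le k$, let $A_j$ be the Fourier transform of $\prod_{l\le j}(f_l-m)$. Let $\omega_j$ be the $j$-fold convolution of $\la\cdot\ra^{-2}$ on $\R^d$. If $d=2$, then $\omega_j(\xi)\lesssim\la\xi\ra^{-2}\log^{j-1}(2+|\xi|)$. If $d=3$, then $\omega_1,\omega_2\lesssim\la\xi\ra^{-1}$.

Expand the product $\alpha_h=\prod_l(m+(f_l-m))$. Each term of $\widehat{\alpha_h}$ is a Schwartz function, or $A_k$, or a copy of some $A_j$ convolved with a Schwartz function. It therefore suffices to prove that
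\begin{equation}\label{Aj}
\|A_j(\xi)\|_p\lesssim\omega_j(\xi)^{1/2}.
\end{equation}

The variable $A_j(\xi)$ is the iterated stochastic integral against $dB_1(v_1)\cdots dB_j(v_j)$ of $\Gamma_v(B_1(v_1),\dots,B_j(v_j))$, where
$$\Gamma_v(b_1,\dots,b_j):=\int e(-\xi\cdot x)\,\Lambda_{v_1}(b_1-x)\otimes\dots\otimes\Lambda_{v_j}(b_j-x)\,dx .$$
Apply the Hilbert space Burkholder--Davis--Gundy inequality to each $B_l$ in turn, conditioning on the other paths. This gives
\begin{equation}\label{bdg}
\|A_j(\xi)\|_p\lesssim\Big\|\int_{[0,2]^j}|\Gamma_v(B_1(v_1),\dots,B_j(v_j))|^2\,dv\Big\|_{p/2}^{1/2}.
\end{equation}
For $j=1$, \eqref{Aj} now follows from \eqref{Lam}. Let $j\ge2$. The modulus $|\Gamma_v(b)|$ depends only on the differences $c_l=b_l-b_1$, $2\le l\le j$. Put $\Phi(c):=\sup_{v}|\Gamma_v(0,c)|^2$. The Fourier transform of $c\mapsto\Gamma_v(0,c)$ is
$$\widehat{\Lambda_{v_1}}(-\xi-\eta_2-\dots-\eta_j)\otimes\widehat{\Lambda_{v_2}}(\eta_2)\otimes\dots\otimes\widehat{\Lambda_{v_j}}(\eta_j).$$
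By the fundamental theorem of calculus in each $v_l$, Plancherel's theorem and \eqref{Lam},
\begin{equation}\label{Phi}
\int\Phi(c)\,dc\lesssim\sum_{I\subset\{1,\dots,j\}}\int_{[0,2]^j}\int|\partial_I\Gamma_v(0,c)|^2\,dc\,dv\lesssim\omega_j(\xi),
\end{equation}
where $\partial_I$ acts on $v$.

We finish with the standard moment computation for intersection local times, see \cite{LG}. Let $r\ge1$ be an integer, and let $\Delta(x^1,\dots,x^r)$ be the density of $(B_1(u_1),\dots,B_1(u_r))$ integrated over $u\in[0,2]^r$. Put $g=\int_0^2p_t\,dt$. Ordering the times shows that
$$\Delta(x^1,\dots,x^r)\le\sum_{\pi}g(x^{\pi(1)})\prod_{i=2}^rg(x^{\pi(i)}-x^{\pi(i-1)}),$$
where $\pi$ runs over all permutations. Since $j(d-2)<d$, we have $g\in L^j(\R^d)$, and so $\Delta\in L^j(\R^{dr})$. Write $c_l=(c_l^1,\dots,c_l^r)\in\R^{dr}$. By independence and H\"older's inequality in $x$,
\begin{align*}
&\E\Big(\int_{[0,2]^j}\Phi\big(B_2(v_2)-B_1(v_1),\dots,B_j(v_j)-B_1(v_1)\big)\,dv\Big)^r\\
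&\quad=\int\prod_{i=1}^r\Phi(c_2^i,\dots,c_j^i)\int\Delta(x)\prod_{l=2}^j\Delta(x+c_l)\,dx\,dc\ \le\ \|\Delta\|_{L^j}^j\Big(\int\Phi\Big)^r .
\end{align*}
Combined with \eqref{bdg} and \eqref{Phi}, this proves \eqref{Aj}.
\end{proof}

\section{Extensions and open questions}\label{ext}

\subsection{Subdomains, drifts and additive Brownian motion}

(1) The proofs are local. The formula for the graph holds over every non-empty open set $U\subset(0,\infty)^N$. The formula for the level sets holds for $Z_a\cap U$ whenever $L(a,U)>0$.

(2) Almost surely, for all $g\in C^\infty(\R^N;\R^d)$ at once, the set $\{t:W(t)=g(t)\}$ has Fourier dimension at most two. Indeed, a measure $\nu$ on this set satisfies $w\nu=g_1\nu$, so \eqref{local} and Theorem \ref{rigid} apply.

(3) The formula for $\Fd^\theta G_W$ also holds for the graph of additive Brownian motion $B_1(t_1)+\dots+B_N(t_N)$. So the natural measure studied in \cite{FdO} cannot be replaced by one that beats this formula.

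For the lower bound, take $\psi$ to be a tensor product. The Fourier transform of the graph measure then factorises, and the case $N=1$ of Proposition \ref{decay} gives the same majorant $M_1$. For the upper bound, let $w$ be the first coordinate of the additive process. Then \eqref{gk} remains true, and so does Lemma \ref{upperS}. The terms $B_i(t_i)$ with $i\ge2$ contribute rapidly decaying errors in Lemma \ref{lowerS}, which therefore holds with $U_f(s)=\int(\chi f)(s,t')\,dt'$. The proof of Theorem \ref{rigid} now shows that the first marginal of $\nu$ vanishes. This is impossible for a probability measure, and the rest of Section \ref{upper} is unchanged for graphs.

\subsection{Endpoints and fractional sheets}

Theorem \ref{rigid} excludes the decay $|\xi|^{-1-\epsilon}$, while Proposition \ref{decay} gives $|\xi|^{-1+\epsilon}$ when $N-d/2\ge2$. We do not know what happens in between.

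\begin{question}
If $N-d/2>2$, does $Z_a$ carry a probability measure with $|\widehat\mu(\xi)|\lesssim|\xi|^{-1}$?
\end{question}

Lemma \ref{upperS} depends on the near summability of the Fourier coefficients of $w$. For a fractional Brownian sheet with Hurst index $H<1/2$, this summability fails by a power, and it is no longer clear that the natural measures are optimal.

\begin{question}
What are the Fourier dimensions of the graph and the level sets of a fractional Brownian sheet? For $H<1/2$, are they attained by the natural measures?
\end{question}

\end{document}
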